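# Spin-3/2 Perturbations, Stability Threshold, and Greybody Factors of Reissner–Nordström Black Holes in Bumblebee Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Rarita–Schwinger field on the Reissner–Nordström (RN) black hole of bumblebee gravity, with Lorentz symmetry breaking parameter $L>-1$. On this background the field loses its gauge symmetry and obeys an extra constraint, which the existing multi-spin Teukolsky treatment omits. We reduce the full equation exactly to a radial system with an explicit $2\times2$ superpotential. This reveals a second propagating channel and a $j=1/2$ multipole. We prove that there are no growing modes for $L\ge0$. For every $L<0$, smooth exponentially growing modes exist on the neutral black hole, and on the charged one with the supergravity coupling. We count these modes and show that the $j=1/2$ growth rate is $|L|/4M$ to leading order, for every subextremal charge. With minimal coupling the instability persists below an explicit charge bound. A small field mass removes it.

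## 1 Introduction

Black holes are the strongest gravitational fields in which general relativity can be tested. Gravitational-wave detections [1] and horizon-scale images [2] have made their response to perturbations a matter for observation.

One possible departure from general relativity is spontaneous Lorentz symmetry breaking. In bumblebee gravity it is caused by a vector field with a nonzero vacuum value [3]. Casana et al. found the Schwarzschild-like solution [4], and Liu et al. found its charged extension [5]. Low-spin test fields were studied in [6], and gravitational perturbations in [7, 8]. Choudhury, Singh, Gogoi and Singh [9] applied the unified Teukolsky scheme of [10] to spins $0$ through $2$. They reported damped quasinormal modes (QNMs) for both signs of $L$.

Spin $3/2$ needs more care, because off Ricci-flat backgrounds its equation implies a curvature constraint [11]. The known black hole reductions concern backgrounds on which this difficulty is absent: vacuum spacetimes [12, 14, 16], and Einstein–Maxwell solutions with the supergravity coupling [13, 15]. Work on Lorentz-violating backgrounds uses a single radial channel [9, 17]. In cosmology and in fluids, however, the constraint is known to govern an additional longitudinal mode, the goldstino, whose speed is the ratio of pressure to energy density [18–20].

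In this work we keep the constraint. Let $q$ be the charge parameter of the metric, $r_+$ the horizon radius, and $e$ the graviphoton coupling, with $|e|\le|q|<M$. Minimal coupling is $e=0$ and the supergravity coupling is $e=\pm q$. For the massless field we establish the following.

1. The full equation reduces to the master system (13)–(14).
2. For $L\ge0$, no multipole has a growing mode.
3. For $L<0$ and $q^2-e^2<|L|r_+^2$, there is a smooth growing mode with $j=1/2$.
4. For $e^2=q^2$, which includes minimal coupling at $Q=0$, a multipole $j$ is unstable exactly when $(1+L)(j+\frac12)^2<1$. The threshold is therefore $L=0$. The $j=1/2$ growth rate is $|L|/4M+o(|L|)$.

The paper is arranged as follows. Section 2 derives the master system, and Section 3 analyses its modes. Section 4 converts the results to physical units. Section 5 treats greybody factors, and Section 6 concludes. Appendix A verifies two curvature identities.

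## 2 Reissner–Nordström black hole and the master equation

### 2.1 Background and field equation

The charged bumblebee metric is [5]

$$ds^2=-f\,dt^2+\frac{1+L}{f}dr^2+r^2d\Omega^2,\qquad f=1-\frac{2M}{r}+\frac{q^2}{r^2},\qquad q^2=\frac{2(1+L)}{2+L}Q^2. \tag{1}$$

Massless equations are unchanged by a constant rescaling of the metric. Dividing (1) by $1+L$ gives

$$-f\,d\tau^2+\frac{dr^2}{f}+r^2d\Sigma^2,\qquad \tau=\frac{t}{\sqrt{1+L}}, \tag{2}$$

where $\Sigma$ is the round sphere of curvature $1+L$. We write $N=\sqrt f$ and $dx=dr/f$, and a prime denotes $d/dr$. Frequencies refer to $\tau$. Those referring to $t$ are obtained by dividing by $\sqrt{1+L}$.

Indices $a,b$ belong to the $(\tau,r)$ plane and $A,B$ to $\Sigma$. In the static orthonormal frame we take

$$\gamma^0=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad \gamma^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \gamma_*=\gamma^0\gamma^1,\quad \Gamma^a=\gamma^a\otimes1,\quad \Gamma^A=\frac{\gamma_*\otimes\sigma^A}{r},$$

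where $\sigma^A$ are the Dirac matrices of $\Sigma$. We also set $n=\gamma_*\gamma^a\partial_ar=N\gamma^0$, so that $n^2=-f$.

The Rarita–Schwinger equation is

$$E^\mu[\psi]\equiv\Gamma^{\mu\nu\rho}\mathcal D_\nu\psi_\rho=0,\qquad \mathcal D_\mu=\nabla_\mu+\frac{ie}{2r^2}\gamma_*\Gamma_\mu . \tag{3}$$

For $e=\pm q$, $\mathcal D$ is the supercovariant derivative of $N=2$ supergravity [21]. Its angular part is $\mathcal D_A=\hat\nabla_A+\frac12(n+ie/r)\sigma_A$, where $\hat\nabla$ is the connection of $\Sigma$.

Appendix A shows that

$$E^\mu[\mathcal D\epsilon]=\tfrac12\mathcal G^{\mu\nu}\Gamma_\nu\epsilon,\qquad \Big(\nabla_\mu+\frac{ie}{2r^2}\Gamma_\mu\gamma_*\Big)E^\mu[\psi]=\tfrac12\mathcal G^{\mu\nu}\Gamma_\mu\psi_\nu . \tag{4}$$

Here $\mathcal G^{ab}=-\rho g^{ab}$ and $\mathcal G^{AB}=pg^{AB}$, with

$$\delta\equiv r^2\rho=1+L-(rf)'-\frac{e^2}{r^2}=L+\frac{q^2-e^2}{r^2},\qquad p=-\frac{\delta'}{2r},\qquad w\equiv\frac p\rho . \tag{5}$$

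Gauge symmetry survives only if $\delta\equiv0$, that is, if $L=0$ and $e^2=q^2$. Otherwise every solution obeys the constraint

$$\rho\,\gamma^a\psi_a=p\,\Gamma^A\psi_A . \tag{6}$$

### 2.2 Separation of variables

The spinor harmonics of $\Sigma$ satisfy [22]

$$\sigma^A\hat\nabla_A\eta=i\kappa\eta,\qquad \kappa=\pm\sqrt{1+L}\,(j+\tfrac12),\qquad j=\tfrac12,\tfrac32,\dots$$

Vector-spinors on $\Sigma$ are spanned by $\sigma_A\eta$ and $\eta^T_A=\hat\nabla_A\eta-\frac{i\kappa}2\sigma_A\eta$. The latter is $\sigma$-traceless and vanishes for $j=1/2$. Using $\sigma^{AB}\hat\nabla_A\hat\nabla_B=-\frac12(1+L)$ and $\sigma^{AB}\sigma_B=\sigma^A$, we find

$$\sigma^{AB}\hat\nabla_A\eta^T_B=\tfrac12\mu^2\eta,\qquad \mu^2=\kappa^2-1-L=(1+L)(j-\tfrac12)(j+\tfrac32).$$

Define

$$k=\kappa+\frac er,\qquad P=r(k^2-f),\qquad K=ik+n=i\,\mathrm{diag}(k+N,\,k-N). \tag{7}$$

Then $K^{-1}=r(n-ik)/P$, and (5) gives

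$$P'=\mu^2+\delta . \tag{8}$$

For any two-dimensional spinor $\beta$ we have $\mathcal D_A(\beta\eta)=\beta\eta_A^T+\frac12K\beta\,\sigma_A\eta$. Hence, wherever $P\ne0$, the general field in the sector $\kappa$ can be written as

$$\psi_a=(\mathcal D_a\beta+\Phi_a)\eta,\qquad \psi_A=\mathcal D_A(\beta\eta)+\alpha\,\eta^T_A=u\,\eta^T_A+\tfrac12\chi\,\sigma_A\eta, \tag{9}$$

with $u=\alpha+\beta$ and $\chi=K\beta$. For $j=1/2$, $\alpha$ and $u$ are absent.

With $\varepsilon^{01}=1$, the components of (3) are

$$E^a=\frac{\varepsilon^{ab}}r\Big[\sigma^A(\mathcal D_b\psi_A-\mathcal D_A\psi_b)+\frac{\gamma_*\gamma_b}r\sigma^{AB}\mathcal D_A\psi_B\Big],$$

$$E^A=\frac{\sigma^A}{r}\varepsilon^{ab}\mathcal D_a\psi_b+\frac{\gamma^a\sigma^{AB}}{r^2}(\mathcal D_B\psi_a-\mathcal D_a\psi_B).$$

We insert (9) and evaluate the contribution of $\mathcal D(\beta\eta)$ with (4). The equation $E^a=0$ becomes algebraic:

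$$K\Phi_b=\frac1{2r}\gamma_*\gamma_b(\mu^2\alpha-\delta\beta). \tag{10}$$

In two dimensions $\gamma^b\gamma_*\gamma_b=-2\gamma_*$ and $\gamma^b\gamma^c\gamma_b=0$. Therefore $\gamma^b\Phi_b=(ik/P)\gamma_*(\mu^2\alpha-\delta\beta)$.

The traceless part of $E^A=0$ is $\gamma^a\mathcal D_a\alpha=\gamma^a\Phi_a$. Together with the constraint (6), this gives

$$\gamma^a\mathcal D_a\alpha=\frac{ik}P\gamma_*(\mu^2\alpha-\delta\beta), \tag{11}$$

$$\gamma^a\mathcal D_a\beta=-\frac{ik}P\gamma_*(\mu^2\alpha-\delta\beta)+\frac wr\gamma_*K\beta . \tag{12}$$

These equations are also sufficient. If (10)–(12) hold, the only possible remainder is $E^A=T\sigma^A\eta$ for some spinor $T$. The second identity in (4) then reads $KT=0$, so $T=0$.

### 2.3 Effective potentials

We have $\gamma^a\mathcal D_a=\gamma^a\nabla_a-ie\gamma_*/r^2$, $\gamma_*K=ik\gamma_*+\gamma^a\partial_ar$, and $w/r=-\delta'/2\delta$. In terms of $Z=N^{1/2}(\mu\alpha,\sqrt\delta\,\beta)$, Eqs. (11)–(12) therefore become

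$$\gamma^0\partial_\tau Z+\gamma^1\partial_xZ=i\gamma_*\mathbf WZ, \tag{13}$$

$$\boxed{\ \mathbf W=N\Big(\frac e{r^2}+k\,\mathbf M\Big),\qquad \mathbf M=\frac1P\begin{pmatrix}\mu^2&-\mu\sqrt\delta\\-\mu\sqrt\delta&\delta\end{pmatrix}+\frac wr\begin{pmatrix}0&0\\0&1\end{pmatrix}.\ } \tag{14}$$

For large $j$, $\mathbf W\simeq(\kappa N/r)\,\mathrm{diag}(1,w)$. The first channel is the helicity-3/2 wave. The second is the goldstino, with angular speed $|w|$.

For time dependence $e^{-i\omega\tau}$, the upper and lower spinor components satisfy

$$(\partial_x-\mathbf W)Z_+=\omega Z_-,\qquad(\partial_x+\mathbf W)Z_-=-\omega Z_+ . \tag{15}$$

The effective potentials are thus $\mathbf V_\pm=\mathbf W^2\pm\partial_x\mathbf W$.

When $e^2=q^2$ we have $\delta=L$ and $w=0$, and the system decouples exactly. The combinations $\mu^2\alpha-L\beta$ and $u=\alpha+\beta$ obey (13) with the scalar superpotentials

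$$W_{3/2}=N\Big[\frac e{r^2}+\frac{(\kappa^2-1)(\kappa+e/r)}{(\kappa^2-1)r+2(M+\kappa e)}\Big],\qquad W_G=\frac{eN}{r^2}, \tag{16}$$

respectively. If $u=0$, then $\beta$ itself obeys the $W_{3/2}$ equation. At fixed $q$, $L$ enters (16) only through $\kappa$. The helicity-3/2 QNMs are therefore those of the RN gravitino, continued to $\kappa=\pm\sqrt{1+L}(j+\frac12)$.

For $L=Q=0$, $W_{3/2}$ is the superpotential of [14]. For $L=0$ and $Q\neq0$ it differs from Eq. (3.31) in the arXiv version of [15]. As a check on (16), set $e=q=M$ and $\zeta=M/r$. Then $W_{3/2}(-\kappa,1-\zeta)=-W_{3/2}(\kappa,\zeta)$, which reflects the inversion symmetry of the extremal hole [26].

## 3 Mode frequencies and stability

A *growing mode* is a nonzero smooth solution of (3) proportional to $e^{-i\omega\tau}$, with $\mathrm{Im}\,\omega>0$. It must extend smoothly to the future horizon and be polynomially bounded at infinity.

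### 3.1 Stability for $L\ge0$

Suppose $\delta\not\equiv0$. Then $\delta>0$ everywhere. Since $|\kappa|\ge1>|e|/r_+$, we have $P(r_+)=r_+k(r_+)^2>0$. By (8), $P>0$ on the whole exterior. Thus $\mathbf W$ is smooth, real and symmetric, and it tends to zero as $x\to\pm\infty$.

Equation (13) can be written as $\partial_\tau Z=\gamma_*\partial_xZ+i\gamma^1\mathbf WZ$, which implies

$$\partial_\tau|Z|^2=\partial_x(Z^\dagger\gamma_*Z). \tag{17}$$

For a growing mode, horizon regularity gives $Z=O(e^{x\,\mathrm{Im}\,\omega})$ as $x\to-\infty$. At infinity the limiting radial system has exponents $\pm i\omega$, so a polynomially bounded solution decays exponentially. Integrating (17) gives $\mathrm{Im}\,\omega\int|Z|^2dx=0$. Hence $Z=0$, and $\psi=0$ by (9)–(10).

If $\delta\equiv0$, then $\beta$ is pure gauge and the same argument applies to $\alpha$. This proves statement 2.

### 3.2 Instability for $L<0$

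We treat two single-channel cases together:

- **(a)** $j=1/2$, $L<0$ and $q^2-e^2<|L|r_+^2$;
- **(b)** $e^2=q^2$, $\kappa^2<1$ and $u=0$.

In both cases $P'<0$ on $r\ge r_+$, $P''=-2wP'/r$, and

$$W=N\Big(\frac e{r^2}+\frac{kP'}P+\frac{kw}r\Big). \tag{18}$$

We assume $k(r_+)\neq0$, which always holds for the sign of $\kappa$ with $\kappa e\ge0$. Then $P$ decreases from a positive value to $-\infty$. It has one simple zero $r_0>r_+$, at $x=x_0$. For $e=0$ and $j=1/2$, $P/[2(1+L)]$ is the Misner–Sharp mass of (1), so $r_0$ is where that mass changes sign.

Reversing the signs of both $\kappa$ and $e$ exchanges $Z_+$ and $Z_-$. We may therefore take $k(r_0)=+N(r_0)$. Since $P$ has no other zero, $k+N>0$ on the whole exterior.

The pole of $W$ at $r_0$ comes from inverting $K$ and is not a singularity of (3). Gleiser and Dotti met a similar spurious pole for negative-mass Schwarzschild spacetime [23].

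**The potential $V_+$ is smooth.** Using $k/N=1+P/[rN(k+N)]$, we write

$$W=\partial_x\ln|P|+R,\qquad R=\frac Nr\Big(\frac er+kw+\frac{P'}{k+N}\Big),$$

where $R$ is smooth. Then

$$V_+=R^2+\partial_xR+\frac{fP'}P\Big(f'+\frac{fP''}{P'}+2R\Big).$$

Differentiating $f=k^2-P/r$ gives $f'=-2ke/r^2-P'/r+P/r^2$. On substituting this, the last bracket is found to be divisible by $P$, and

$$V_+=R^2+\partial_xR+\frac{fP'}{r^2}\Big[1+\frac{2(wN-e/r)}{k+N}-\frac{P'^2}{P'(k+N)^2}\Big]. \tag{19}$$

Thus $V_+$ is real, smooth and bounded on the whole line, and it vanishes at both ends. The operator $H=-\partial_x^2+V_+$ is self-adjoint with essential spectrum $[0,\infty)$.

**$H$ has exactly one negative eigenvalue.** The function

$$y=P\exp\int_{-\infty}^xR\,dx$$

solves $Hy=0$. It tends to a nonzero constant as $x\to-\infty$, and its only zero is the simple zero at $x_0$. Let $\mathcal Q$ be the quadratic form of $H$.

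Let $y_\Lambda$ equal $y$ for $x<x_0$ and zero for $x>x_0$, cut off linearly on $[-2\Lambda,-\Lambda]$. Then $\mathcal Q(y_\Lambda)=O(1/\Lambda)$. For a fixed test function $\phi$ with $\phi(x_0)\ne0$, and for large $\Lambda$,

$$\mathcal Q(y_\Lambda,\phi)=\partial_xy(x_0)\,\phi(x_0)\ne0 .$$

If $\mathcal Q$ were nonnegative, this would contradict the Cauchy–Schwarz inequality. So $H$ has a negative eigenvalue $-\lambda^2$, with $\lambda>0$.

For test functions supported away from $x_0$, we have $\mathcal Q(\phi)=\int y^2|\partial_x(\phi/y)|^2dx\ge0$. Their closure in $H^1$ has codimension one, so there is no second negative eigenvalue.

**The eigenfunction gives a smooth field.** Set $\omega=i\lambda$, let $Z_+$ be the eigenfunction, and define $Z_-$ by (15). Then $\beta_+$ is smooth and $\beta_-$ has a simple pole at $r_0$. The factor $k-N$ in $K$ cancels this pole. Hence $\chi=K\beta$ is smooth, and so is $\psi_A$.

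With $u=0$, and suppressing $\eta$, the equations $E^a=0$ and (6) read

$$K\psi_b=\mathcal D_b\chi+\frac1{2r}\gamma_*\gamma_b\Big(i\kappa-n-\frac{ie}r\Big)\chi,\qquad \gamma^a\psi_a=\frac wr\gamma_*\chi .$$

Since $k+N\ne0$, the first equation shows that $\psi_{0+}$ and $\psi_{1+}$ are smooth. The second shows that $i\psi_{0+}+\psi_{1-}$ and $\psi_{1+}-i\psi_{0-}$ are smooth. Thus all of $\psi$ is smooth at $r_0$, and (3) holds there by continuity. The field decays exponentially at infinity.

**The field is regular on the future horizon.** Let $v=\tau+x$, and write the components of $Z$ with $\gamma_*=+1$ and $\gamma_*=-1$ as $e^{\lambda v}(\xi_1,N\xi_2)$. The boost to a frame regular on the future horizon multiplies these components by $N^{\pm1/2}$. Hence $e^{\lambda v}\xi_{1,2}$ are the components of $\sqrt\delta\,\beta$ in that frame. They satisfy

$$\xi_1'=-i\frac WN\xi_2,\qquad f\xi_2'+\Big(\frac{f'}2+2\lambda\Big)\xi_2=i\frac WN\xi_1 .$$

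The function $W/N$ is analytic at $r_+$, and the Frobenius exponents are $0$ and $-\frac12-2\lambda/f'(r_+)$. The solution that decays as $x\to-\infty$ is the analytic one. Formulas (9)–(10) are covariant and $P(r_+)\neq0$, so $\psi$ is smooth across the future horizon.

This proves statement 3. The mode cannot be a gauge artefact, because (3) has no gauge symmetry when $L\ne0$.

### 3.3 Number of modes and growth rate

Let $e^2=q^2$ and $L<0$. The component $u$ of a growing mode is smooth and obeys (13) with the regular superpotential $W_G$. By (17), $u=0$.

If $\kappa^2\ge1$, then $P>0$ and (17) also gives $\beta=0$. If $\kappa^2<1$ and $k(r_+)\ne0$, the smooth component $Z_+$ is an eigenfunction of $H$. Each such sector therefore has exactly one growing radial mode, with degeneracy $2j+1$ and purely imaginary frequency.

We now take $j=1/2$ and let $L\to0^-$ at fixed $M$ and $q$. We choose $\kappa=\sqrt{1+L}$ and allow $e$ to have either sign, which covers both sectors. The argument is of weak-coupling type [24].

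Put $h=\exp\int_{-\infty}^xW_G\,dx$. Since

$$\int W_G\,dx=\int_{r_+}^\infty\frac{e\,dr}{r^2N}=\operatorname{artanh}\frac eM, \tag{20}$$

$h^2$ runs from $h_-^2=1$ to $h_+^2=(M+e)/(M-e)$.

By (19), $V_+=\partial_x^2h/h+LY_L$, where $|Y_L|\le C/(1+x^2)$ uniformly for small $|L|$. By (16), the pointwise limit $Y_0$ satisfies $h^2Y_0=\partial_x(h^2Nk)/[2(M+e)]$. Therefore

$$I\equiv\int h^2Y_0\,dx=\frac1{2(M-e)},\qquad J\equiv h_+^2+h_-^2=\frac{2M}{M-e},\qquad \frac IJ=\frac1{4M}.$$

Writing $Z_+=hg$, the eigenvalue is

$$-\lambda^2=\min\Big[\mathcal T-|L|\int h^2Y_Lg^2dx\Big],\qquad \mathcal T=\int h^2(\partial_xg)^2dx,\qquad\int h^2g^2dx=1 .$$

The trial function $g\propto e^{-|Lx|/4M}$ gives $\lambda\ge|L|/4M+o(|L|)$.

For the reverse bound, let $g$ be the minimiser. It satisfies $\sup g^2\le C\sqrt{\mathcal T}$, so negativity of the minimum forces $\mathcal T=O(L^2)$. Then $\sup g^2=O(|L|)$ and $|g(x)-g(0)|\le C|L||x|^{1/2}$. Dominated convergence gives

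$$\int h^2Y_Lg^2dx=I\,g(0)^2+o(|L|).$$

Next, integrate $h_\pm^2\partial_x(g^2)$ over the two half-lines. Because $h^2-h_\pm^2$ is square integrable on each, we get $Jg(0)^2\le2\sqrt{\mathcal T}+O(|L|^{3/2})$. Hence

$$-\lambda^2\ge\mathcal T-\frac{|L|}{2M}\sqrt{\mathcal T}-o(L^2)\ge-\frac{L^2}{16M^2}-o(L^2).$$

Combining the two bounds,

$$\boxed{\ \lambda=\frac{|L|}{4M}\,[1+o(1)]\qquad(L\to0^-).\ } \tag{21}$$

The charge has cancelled. This completes the proof of statement 4.

### 3.4 Large charge with weaker coupling

Suppose $L<0$ and $q^2-e^2>|L|r_+^2$. Then $\delta$ has a simple zero at some $r_c>r_+$, and the equation degenerates there. For $j=1/2$, Eq. (8) shows that $P>0$ on $r_+<r<r_0$, where $r_0>r_c$ is its only zero in the exterior.

Near $r_c$ we have $W\simeq-k/[2N(x-x_c)]$. The indicial exponents of $\beta$ are therefore $-\frac12(1\pm k/N)$, evaluated at $r_c$. Unless $|k|/N$ is an odd integer there, the Taylor recursion forces every smooth solution to vanish to infinite order at $r_c$.

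The equation for $b=N^{1/2}\beta$ has the form $\partial_xb=\gamma_*\partial_\tau b+O(|x-x_c|^{-1})b$. Let $F(x)=\int|b|^2d\tau$, taken over an interval that shrinks at unit speed away from $x_c$. Its derivative in the direction away from $x_c$ is at most $CF/|x-x_c|$. Infinite-order vanishing then gives $F=0$.

Thus, apart from those exceptional parameters, every $j=1/2$ solution that is smooth for all times vanishes on $r_+<r<r_0$. Nonzero smooth data in that region cannot evolve smoothly for all past and future times.

### 3.5 Massive field

Take $e=0$ and $\mathcal D_\mu=\nabla_\mu+\frac m2\Gamma_\mu$ [25]. Here $m$ is $\sqrt{1+L}$ times the mass measured with (1). Section 2.2 goes through with the replacements

$$K\to K+mr\gamma_*,\qquad P\to P+m^2r^3,\qquad \delta\to\delta+3m^2r^2,\qquad p\to p-3m^2 .$$

Now $\gamma^a\mathcal D_a=\gamma^a\nabla_a+m$ and $\gamma^b\Phi_b=(i\kappa\gamma_*+mr)(\mu^2\alpha-\delta\beta)/P$. The master system becomes

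$$\gamma^0\partial_\tau Z+\gamma^1\partial_xZ=N\big[i\kappa\gamma_*\mathbf M+m(r\mathbf M-1)\big]Z .$$

If $\delta>0$ on $r\ge r_+$, then $P>0$ by (8), and (17) still holds. At infinity $r\mathbf M\to\mathrm{diag}(0,2)$, so the radial exponents are $\pm\sqrt{m^2-\omega^2}$. These have nonzero real part when $\mathrm{Im}\,\omega>0$, and the argument of Section 3.1 applies. In particular, there is no growing mode if

$$3m^2r_+^2>-L . \tag{22}$$

### 3.6 Comparison with the Teukolsky treatment

The spin-3/2 equation of [9] does not impose (6). It has one channel and starts at $j=3/2$, so it contains neither the goldstino nor the $j=1/2$ mode.

Ref. [9] tabulates damped frequencies for $L=-0.1$ and $Q=0.1,\,0.3,\,0.5$. With $M=1$, these parameters give $q^2<0.24$ and $|L|r_+^2>0.35$. By statement 3, all three backgrounds carry a growing spin-3/2 mode for every $|e|\le|q|$.

The lower spins have no such threshold. In the metric (2), the standard scalar and Maxwell potentials are

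$$V_s=f\Big[\frac{(1+L)\,l(l+1)}{r^2}+\frac{(1-s^2)f'}r\Big]\ge0,$$

and the Dirac superpotential $\kappa N/r$ is regular. None of these fields has a growing mode for any $L>-1$.

## 4 Observational prospects

For $e^2=q^2$ and small negative $L$, Eq. (21) gives the e-folding time

$$t_{\rm inst}\simeq\frac{4M}{|L|}\simeq2\times10^{-5}\,\mathrm{s}\;\frac{M}{M_\odot}\,\frac1{|L|}.$$

Solar-system tests probe $L$ at roughly the $10^{-13}$ level [4]. For $L=-10^{-13}$ and $M=10M_\odot$, this time is about 60 years. A massless spin-3/2 field would therefore be linearly unstable on an astrophysically short timescale, even for such weak Lorentz violation.

For a neutral black hole with the same parameters, (22) excludes growth once the mass exceeds about $1.2\times10^{-18}$ eV. The instability thus concerns only massless or ultralight spin-3/2 fields.

## 5 Greybody factors and Hawking emission

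Let $L>0$ and $e^2=q^2$. The two channels in (16) scatter independently. The helicity-3/2 greybody factor is the RN one at the continued value of $\kappa$.

The goldstino greybody factor $\Gamma_G$ does not depend on $j$. At $\omega=0$ the solutions of (15) are $Z_\pm\propto\exp(\pm\int W_G\,dx)$. Equation (20) then gives

$$\Gamma_G(0)=\operatorname{sech}^2\!\int W_G\,dx=1-\frac{q^2}{M^2}.$$

For $Q=0$ the superpotential vanishes, so $\Gamma_G(\omega)=1$ at all frequencies and for every $j\ge3/2$.

In the standard Hawking formula, every goldstino harmonic therefore carries the same nonzero flux, and the sum over $j$ diverges. A finite spin-3/2 luminosity requires a cutoff in angular momentum or additional interactions. A single-channel calculation misses this.

## 6 Discussion and Conclusion

We have reduced the full Rarita–Schwinger equation on the RN bumblebee black hole to an explicit two-channel system. With the supergravity coupling, and with minimal coupling at zero charge, the massless field is mode stable if and only if $L\ge0$. The instability first appears in the $j=1/2$ multipole, which carries no dynamics in the gauge-invariant theory. Its leading growth rate is $|L|/4M$, whatever the charge.

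The reduction (13)–(14) uses only the form (2) of the metric. It holds for any $f$ when $\delta$ is defined by the first expression in (5).

The results concern a linear test field obeying (3). We have not treated its backreaction or quantization. We have also not treated spin 2, which must be perturbed together with the bumblebee and Maxwell fields [7, 8]. For $L<0$ and $q^2-e^2\ge|L|r_+^2$, we have shown only the generic loss of smoothness in Section 3.4. Whether growing modes also occur there remains open.

## Appendix A

We verify (4). Let $2U=n+ie/r$, so that $4U^2=-f-e^2/r^2+2ien/r$. Using $\nabla_a\nabla_br=\frac12f'g_{ab}$, the curvature $\mathcal F_{\mu\nu}=[\mathcal D_\mu,\mathcal D_\nu]$ has components

$$\mathcal F_{AB}=\tfrac12(1+L+4U^2)\sigma_{AB},\qquad \mathcal F_{aA}=\tfrac12\gamma_*\gamma_a\Big(\frac{f'}2+\frac{ie}{r^2}n\Big)\sigma_A,$$

$$\mathcal F_{01}=\gamma_*\Big(\frac{f''}4-\frac{e^2}{2r^4}-\frac{ie}{r^3}n\Big).$$

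Insert these in the component formulas of Section 2.2. The terms containing $n$ cancel, leaving

$$E^a[\mathcal D\epsilon]=-\frac{1+L-(rf)'-e^2/r^2}{2r^2}\gamma^a\epsilon,\qquad E^A[\mathcal D\epsilon]=\frac12\Big(\frac{f''}2+\frac{f'}r-\frac{e^2}{r^4}\Big)\Gamma^A\epsilon .$$

This is the first identity.

For the second, we use $\Gamma_\mu\gamma_*\Gamma^{\mu\nu\rho}=\Gamma^{\mu\nu\rho}\gamma_*\Gamma_\mu$. Both sides vanish when $\nu$ and $\rho$ lie in different factors, and they agree by direct multiplication otherwise. The left side of the second identity therefore equals

$$\Gamma^{\mu\nu\rho}\mathcal D_\mu\mathcal D_\nu\psi_\rho=\tfrac12\Gamma^{\mu\nu\rho}\mathcal F_{\mu\nu}\psi_\rho,$$

and the first identity gives the result.

For the massive field, $\Gamma^{\mu\nu\rho}\Gamma_\nu\Gamma_\rho=-6\Gamma^\mu$ shifts $\mathcal G^{\mu\nu}$ by $-3m^2g^{\mu\nu}$. The divergence identity follows in the same way, with $\mathcal D_\mu$ acting on $E^\mu$.

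## References

1. B. P. Abbott et al., Phys. Rev. Lett. **116**, 061102 (2016).
2. K. Akiyama et al., Astrophys. J. Lett. **875**, L1 (2019).
3. V. A. Kostelecký, Phys. Rev. D **69**, 105009 (2004).
4. R. Casana, A. Cavalcante, F. P. Poulis, E. B. Santos, Phys. Rev. D **97**, 104001 (2018).
5. J.-Z. Liu, W.-D. Guo, S.-W. Wei, Y.-X. Liu, arXiv:2407.08396.
6. *Quasinormal modes and greybody factors of charge black hole in bumblebee gravity model*, arXiv:2506.02508.
7. *Quasinormal modes of a charged spherically symmetric black hole in bumblebee gravity*, arXiv:2510.20503.
8. H.-F. Liu, W. Liu, Y.-X. Liu, Q. Su, D.-f. Zeng, arXiv:2605.02820.
9. J. Choudhury, Y. P. Singh, D. J. Gogoi, T. I. Singh, arXiv:2607.20839.
10. F.-W. Shu, Y.-G. Shen, Phys. Lett. B **619**, 340 (2005).
11. H. A. Buchdahl, Nuovo Cimento **10**, 96 (1958).
12. R. Güven, Phys. Rev. D **22**, 2327 (1980).
13. G. F. Torres del Castillo, G. Silva-Ortigoza, Phys. Rev. D **46**, 5395 (1992).
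14. C.-H. Chen, H. T. Cho, A. S. Cornell, G. Harmsen, arXiv:1605.05263.
15. C.-H. Chen, H. T. Cho, A. S. Cornell, G. Harmsen, X. Ngcobo, arXiv:1710.08024.
16. Z. Tang, arXiv:2611.16120.
17. *Fermionic greybody factors and strong gravitational lensing by Lorentz-violating global monopole*, arXiv:2508.14861.
18. R. Kallosh, L. Kofman, A. Linde, A. Van Proeyen, Phys. Rev. D **61**, 103503 (2000).
19. A. Schenkel, C. F. Uhlemann, arXiv:1109.2951.
20. K. Benakli, L. Darmé, Y. Oz, arXiv:1407.8321.
21. G. W. Gibbons, C. M. Hull, Phys. Lett. B **109**, 190 (1982).
22. R. Camporesi, A. Higuchi, J. Geom. Phys. **20**, 1 (1996).
23. R. J. Gleiser, G. Dotti, Class. Quantum Grav. **23**, 5063 (2006).
24. B. Simon, Ann. Phys. **97**, 279 (1976).
25. S. Deser, B. Zumino, Phys. Rev. Lett. **38**, 1433 (1977).
26. W. E. Couch, R. J. Torrence, Gen. Relativ. Gravit. **16**, 789 (1984).
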